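\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The Erd\H os sum beyond primitive sets]{The Erd\H os sum beyond primitive sets\\ and in residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Erd\H os, a set $A$ of integers with $f(A)=\sum_{a\in A}1/(a\log a)$ large enough contains a divisible pair. We determine how much divisibility a given value of $f(A)$ forces. If each element of $A$ has at most $D$ divisors in $A$, then $f(A)\ll(\log D/\log\log D)^2$, and this is best possible. Hence Erd\H os's bound extends to every set of integers once each term is divided by the squared logarithm of its number of divisors in the set. We find all the monotone weights with this property.

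We also show that the largest Erd\H os sum of a primitive set of integers $n>q$ in a reduced class modulo $q$ has order $q^{-1}(\log q/\log\log q)^2$. It follows that, for all large $q$, the analogues of the Erd\H os primitive set conjecture and of the Erd\H os--S\'ark\"ozy--Szemer\'edi conjecture are false in the monoid of integers congruent to $1$ modulo $q$.
\end{abstract}

\maketitle

\section{Introduction}

Call $A\subset\Z_{>1}$ \emph{primitive} when it contains no pair $a\ne a'$ with $a\mid a'$. The natural measure of size for such sets is the Erd\H os sum
\[
f(A)=\sum_{a\in A}\frac1{a\log a},
\]
which Erd\H os \cite{Erdos} bounded by an absolute constant in 1935. The extremal questions about this bound have now been settled. Lichtman \cite{Lichtman} proved the Erd\H os primitive set conjecture, that the primes $\cP$ give the maximum $f(\cP)=1.6366\cdots$. Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang and Tao \cite{Alexeev} then proved a conjecture of Erd\H os, S\'ark\"ozy and Szemer\'edi, in the form
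\begin{equation}\label{eq:ESS}
f(A)\le 1+O(1/\log x)\qquad\text{for primitive }A\subset[x,\infty).
\end{equation}
The constant $1$ is optimal, since the set $\N_k$ of products of $k$ primes has $f(\N_k)\to1$ \cite{Lalmost}.

So we know when the first divisibility has to appear. This paper is about what happens past that point. For an arbitrary set $A\subset\Z_{>1}$ put
\[
d_A(a)=\#\{a'\in A: a'\mid a\}.
\]

\begin{definition}
The set $A$ is \emph{$D$-almost primitive} if $d_A(a)\le D$ for every $a\in A$.
\end{definition}

The case $D=1$ is primitivity. Each level set of $d_A$ in $A$ is primitive, so a $D$-almost primitive set has $f(A)\le Df(\cP)$. The same linear bound holds if one assumes only that divisibility chains in $A$ have length at most $D$ (compare \cite[\S1]{Alexeev}), and under that assumption $\N_1\cup\dots\cup\N_D$ shows that it has the right order.

For dense sets there is much more divisibility than this argument detects. Erd\H os, S\'ark\"ozy and Szemer\'edi \cite{ESS} showed in 1966 that a set of positive upper logarithmic density has, for arbitrarily large $x$, at least
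\begin{equation}\label{eq:pairs}
x\exp\big(c\sqrt{\log\log x}\,\log\log\log x\big)
\end{equation}
divisible pairs up to $x$, and that this is sharp apart from $c$. For the Boolean lattice the corresponding problem was solved by Kleitman \cite{Kleitman}. But a set with a large Erd\H os sum may be very sparse at every scale, and in that generality we know of no earlier improvement on the linear bound. Our first theorem gives the true order, which is exponentially smaller. Write
\[
\cL(z)=\frac{\log(16z)}{\log\log(16z)}\qquad(z\ge1).
\]

\begin{theorem}\label{thm:D}
For all $D\ge1$, the supremum of $f(A)$ over $D$-almost primitive sets $A$ is $\asymp\cL(D)^2$.
\end{theorem}

Thus any set with $f(A)\ge F$, where $F$ is large, has an element with at least $\exp(c\sqrt F\log F)$ divisors in the set. Taking $F\asymp\log\log x$ gives the exponential factor in \eqref{eq:pairs}.

Theorem \ref{thm:D} leads to a form of Erd\H os's theorem with no hypothesis on the set.

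\begin{theorem}\label{thm:test}
Let $\Phi:\N\to(0,\infty)$ be non-decreasing. If $\sum_{s\ge1}s/\Phi(s^s)$ converges, then
\[
\sum_{a\in A}\frac1{a\log a\;\Phi(d_A(a))}
\]
is bounded uniformly over all sets $A\subset\Z_{>1}$. Otherwise this sum is infinite for some $A$.
\end{theorem}

For example, every set $A\subset\Z_{>1}$ satisfies
\[
\sum_{a\in A}\frac1{a\log a\,(\log 2d_A(a))^2}\ll1,
\]
while the weight $\Phi(d)=(\log2d)^2/\log\log(16d)$ is already too small.

\subsection{Primitive sets in residue classes}
The bound \eqref{eq:ESS} says that the Erd\H os sum of a primitive set of large integers is at most the density of the integers, up to $o(1)$. One might therefore expect the bound $1/q+o(1)$ inside a class modulo $q$, or at least $O(1/q)$. Both are false. The following is our main theorem, and Theorem \ref{thm:D} is its case $q=1$.

\begin{theorem}\label{thm:main}
Let $q,D\ge1$, let $b$ be coprime to $q$, and let $x\ge q$. Then
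\[
\sup_A f(A)\ \asymp\ \frac{\cL(qD)^2}{q},
\]
where $A$ runs over the $D$-almost primitive subsets of $\{n>x: n\equiv b \pmod q\}$. The implied constants are absolute.
\end{theorem}

The class $H_q=\{n\ge1:n\equiv1\pmod q\}$ is a monoid, the standard example of non-unique factorization, and divisibility in it is ordinary divisibility. The part of the primes is played by the set $I_q$ of irreducibles, that is, the elements $n>1$ of $H_q$ with no divisor in $H_q$ strictly between $1$ and $n$. By Theorem \ref{thm:main}, the analogue of \eqref{eq:ESS} fails in $H_q$ for large $q$. So does the analogue of the Erd\H os primitive set conjecture.

\begin{corollary}\label{cor:Hilbert}
For every large $q$ there is a primitive set $A\subset H_q$ with
\[
f(A)\gg\frac{\log q}{(\log\log q)^2}\,f(I_q).
\]
\end{corollary}

\subsection*{Notation}
The letter $p$ is reserved for primes, and $q$ is a positive integer. We write $P(n)$ for the largest prime factor of $n$, and $f(n)=1/(n\log n)$. For a set $W$ of primes, $\Omega(n;W)$ counts the prime factors of $n$ in $W$ with multiplicity, and $\Omega(n)=\Omega(n;\cP)$. The constants $C,C_0,C_1,\dots$ and $K$ are absolute, as are implied constants without a subscript.

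\subsection{Proof outline of Theorem \ref{thm:main}}
Erd\H os's argument can be phrased as follows. Reveal the prime factors of a random integer in increasing order. The chance of passing through $a$ is $\gg f(a)$, and one passes through a primitive set at most once. This is the Mertens chain of \cite{Alexeev}. To go further we borrow an idea from \cite[\S3]{Lichtman}, that of multiplying $a$ by auxiliary factors made of smaller primes.

We insert $s$ primes into $a$, taken from a window of length about $s^2$ on the $\log\log$ scale, just below $P(a)$. A window of this length normally contains $s^2\pm s$ prime factors, so the insertion changes probabilities only by a bounded factor. Read backwards, the procedure deletes $s$ primes from the random integer and checks whether the result lies in $A$. Any particular result has probability at most $s^{-s}$.

Suppose that we obtain $a\in A$. Whatever was obtained below the window of $a$ is one of the $D$ divisors of $a$ in $A$. If $s^s$ is well above $D$, then probably nothing was. So most successes lie within one window of the first success, and $f(A)\ll s^2$. In a residue class we may multiply all the probabilities by about $\varphi(q)$, at the price of needing $s^s$ well above $qD$. The set $A$ might consist entirely of integers with abnormally many large prime factors, so the window must be adapted to $a$. It must also be recoverable after the insertion.

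For the lower bound we use integers whose prime count lies in a band of width $s$ around a line. A random walk stays in such a band for time $s^2$, and one such integer can divide another only by omitting $O(s)$ primes. Integers with a nearly normal number of prime factors also furnish the example in \cite{ESS}. When $x$ is large, however, there are too many small primes that could be omitted. We weight each prime by the logarithm of its distance from the largest one, which removes the dependence on $x$.

\section{Preliminaries on random integers}

Let $y_0=1$ and $y_j=\exp(e^j)$ for $j\ge1$. The $j$th \emph{block} $\cP_j$ is the set of primes in $(y_{j-1},y_j]$. An integer $n>1$ has \emph{level} $j$ if $P(n)\in\cP_j$.

We use three classical facts, for which see \cite{MV}. Mertens' theorems give
\begin{equation}\label{eq:mertens}
\sum_{y_k<p\le y_j}\frac1p=j-k+O(e^{-k})\quad(0\le k<j),\qquad
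V_j:=\prod_{p\le y_j}\Big(1-\frac1p\Big)\asymp e^{-j}.
\end{equation}
The Brun--Titchmarsh bound $\pi(t;q,c)\ll t/(\varphi(q)\log t)$, for $t\ge\max(q^2,2)$, gives a constant $C_0\ge1$ such that
\begin{equation}\label{eq:BT}
\sum_{\substack{p\in\cP_j\\p\equiv c\ (q)}}\frac1p\le\frac{C_0}{\varphi(q)}\qquad(j\ge2,\ y_{j-1}\ge q^2).
\end{equation}
The Siegel--Walfisz theorem states that $\pi(t;q,c)=\mathrm{li}(t)/\varphi(q)+O(te^{-\sqrt{\log t}/C})$ for $(c,q)=1$ and $q\le\log t$. It gives
\begin{equation}\label{eq:SW}
\sum_{\substack{p\in\cP_j\\p\equiv c\ (q)}}\frac1p=\frac1{\varphi(q)}+O(e^{-2j})\qquad(j\ge2,\ q\le e^{j-1},\ (c,q)=1).
\end{equation}

Let $(X_p)$ be independent random variables with $\PP(X_p=k)=(1-1/p)p^{-k}$ for $k\ge0$, and put
\[
m_j=\prod_{p\in\cP_j}p^{X_p},\qquad n_j=m_1\cdots m_j.
\]
Then $\PP(n_j=n)=V_j/n$ whenever $P(n)\le y_j$. An integer $a$ of level $j$ has $\log a\gg e^j$, so
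\begin{equation}\label{eq:fprob}
f(a)\ll\frac{V_j}a=\PP(n_j=a).
\end{equation}
From now on $b$ is coprime to $q$.

\begin{lemma}\label{lem:class}
Let $1\le k<j$ with $y_k\ge q^2$, let $W$ be the set of primes in $(y_k,y_j]$, and let $1\le z\le2$. Then
\[
\E\big[z^{\Omega(n_j;W)}\one_{m_j>1}\one_{n_j\equiv b\ (q)}\big]\ll\frac1q\,\E\, z^{\Omega(n_j;W)}.
\]
\end{lemma}

\begin{proof}
Let $m,m'$ run over the integers composed of primes in $\cP_j$. They are coprime to $q$. Each $m>1$ has the form $pm'$, so for any class $c$ the bound \eqref{eq:BT} gives
\[
\sum_{\substack{m>1\\m\equiv c\ (q)}}\frac{z^{\Omega(m)}}m
\le\sum_{m'}\frac{z^{\Omega(m')}}{m'}\sum_{\substack{p\in\cP_j\\pm'\equiv c\ (q)}}\frac zp
\ll\frac1{\varphi(q)}\sum_{m'}\frac{z^{\Omega(m')}}{m'}.
\]
Conditioning on $n_{j-1}$, we therefore gain a factor $O(1/\varphi(q))$. The congruence $n_j\equiv b$ also requires $X_p=0$ for all $p\mid q$. This event has probability $\varphi(q)/q$ and is independent of the $X_p$ with $p\in W$.
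\end{proof}

\begin{lemma}\label{lem:low}
For $J\ge1$, the integers $a>q$ with $a\equiv b\pmod q$ and level at most $J$ have Erd\H os sum $\ll(J+\log 2q)/q$.
\end{lemma}

\begin{proof}
Each level $j\ge2$ with $y_{j-1}\ge q^2$ contributes $O(1/q)$, by \eqref{eq:fprob} and Lemma \ref{lem:class} with $z=1$ and $k=j-1$. At the other levels $P(a)\le16q^6$. Splitting these $a$ at $e^{2q}$, we see that they contribute at most
\[
\sum_{1\le k\le e^{2q}}\frac1{kq\log(k+1)}+\frac1{2q}\prod_{p\le16q^6}\Big(1-\frac1p\Big)^{-1}\ll\frac{\log2q}q.\qedhere
\]
\end{proof}

\section{Almost primitive sets}

This section proves the upper bound.

\begin{proposition}\label{prop:upper}
If $A\subset\{n>q:n\equiv b\pmod q\}$ is $D$-almost primitive, then $f(A)\ll\cL(qD)^2/q$.
\end{proposition}

Subsets of $A$ are $D$-almost primitive too, so it is enough to treat finite $A$. Let $s_0$ be a large absolute constant. Let $s$ be the least integer $s\ge s_0$ with
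\begin{equation}\label{eq:s}
s^s\ge4qD,\qquad\text{and put}\qquad G=16s^2.
\end{equation}
Then $G\ll\cL(qD)^2$, $\log2q\le G$ and $y_G\ge\max(q^2,100s)$. We must show that $f(A)\ll G/q$.

\subsection{Windows}
For $i\ge0$ with $2^iG\le j-G$, define the \emph{window}
\[
W_{j,i}=\{p: y_{j-2^iG}<p\le y_j\},\qquad \sigma_{j,i}=\sum_{p\in W_{j,i}}\frac1p.
\]
Windows exist at every level $j\ge2G$, and their primes exceed $y_G$. By \eqref{eq:mertens},
\begin{equation}\label{eq:sigma}
\sigma_{j,i}\ge2^{i-1}G=2^{i+3}s^2.
\end{equation}
Say that $W_{j,i}$ is \emph{overfull} for $n$ if $\Omega(n;W_{j,i})>(1+1/s)\sigma_{j,i}$.

\begin{lemma}\label{lem:tail}
The window $W_{j,i}$ is overfull for $n_j$ with probability at most $\exp(-2^{i+1})$. The probability that in addition $m_j>1$ and $n_j\equiv b\pmod q$ is $\ll q^{-1}\exp(-2^{i+1})$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{j,i}$ and $z=1+1/s$. For $p\ge100s$ we have
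\[
\E\,z^{X_p}=1+\frac{z-1}{p-z}\le\exp\Big(\frac1p\Big(\frac1s+\frac1{25s^2}\Big)\Big).
\]
Also $z\log z\ge1/s+1/(2s^2)-1/(2s^3)$. Therefore
\[
z^{-z\sigma}\,\E\,z^{\Omega(n_j;W_{j,i})}\le\exp\Big(-\frac\sigma{4s^2}\Big)\le\exp(-2^{i+1}).
\]
Markov's inequality gives the first claim, and with Lemma \ref{lem:class} it gives the second.
\end{proof}

Given $\theta\in[1,2]$, set $\tau_{j,i}=(1+\theta/s)\sigma_{j,i}$. For $n$ of level $j$, let $W(n)$ be the shortest window $W_{j,i}$ with $\Omega(n;W_{j,i})\le\tau_{j,i}$, if there is one. Write $\sigma(n)$ and $\tau(n)$ for the corresponding $\sigma_{j,i}$ and $\tau_{j,i}$. Every shorter window at level $j$ is overfull for $n$. Call $a$ \emph{good} if $W(a)$ exists and
\[
\Omega(a;W(a))+s\le\tau(a).
\]
The purpose of this definition is that
\begin{equation}\label{eq:stable}
\text{if $a$ is good and $p_1,\dots,p_s\in W(a)$, then }W(ap_1\cdots p_s)=W(a).
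\end{equation}
Indeed, the level does not change, the count in $W(a)$ stays at most $\tau(a)$, and the counts in shorter windows do not decrease.

\begin{lemma}\label{lem:good}
For some $\theta\in[1,2]$, the set $B$ of good elements of $A$ satisfies $f(A)\ll f(B)+G/q$.
\end{lemma}

\begin{proof}
The elements of level below $2G$ contribute $O(G/q)$, by Lemma \ref{lem:low}. At a level $j\ge2G$ the longest window has $2^{i+1}>j/(2G)$. So by \eqref{eq:fprob} and Lemma \ref{lem:tail}, the elements for which this window is overfull contribute
\[
\ll\frac1q\sum_{j\ge2G}e^{-j/(2G)}\ll\frac Gq.
\]

For any other $a\in A$, say of level $j$, the window $W(a)$ exists for every $\theta$. If $a$ is not good, then $0\le\tau_{j,i}-\Omega(a;W_{j,i})<s$ for some $i$. By \eqref{eq:sigma}, the set of $\theta$ for which this happens has measure at most $\sum_is^2/\sigma_{j,i}\le1/4$. Now average over $\theta$.
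\end{proof}

\subsection{Inserting primes}
Fix $\theta$ and $B$ as in Lemma \ref{lem:good}. For $a\in B$ and $n\in\N$ define
\[
\lambda(a,n)=\frac{\#\{(p_1,\dots,p_s)\in W(a)^s: ap_1\cdots p_s=n\}}{\tau(a)^s},\qquad Z(n)=\sum_{a\in B}\lambda(a,n).
\]
Since $\tau(a)\ge s^2$,
\begin{equation}\label{eq:small}
\lambda(a,n)\le s!\,\tau(a)^{-s}\le s^{-s}.
\end{equation}
Put $\kappa=\varphi(q)/(8C_0)$. By \eqref{eq:s},
\begin{equation}\label{eq:kappa}
\kappa s^{-s}\le\frac1{4D}.
\end{equation}

\begin{lemma}\label{lem:collision}
Let $a\in B$. Choose $p_1,\dots,p_s\in W(a)$ independently, each taking the value $p$ with probability $1/(p\,\sigma(a))$. Then $\kappa Z(ap_1\cdots p_s)\le1$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Write $n=ap_1\cdots p_s$ and $\tau=\tau(a)$. List the prime factors of $a$ in $W(a)$, with multiplicity, as $p_{s+1},\dots,p_N$. Then $N\le\tau$, because $a$ is good.

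If $\lambda(a',n)>0$, then $W(a')=W(n)=W(a)$ by \eqref{eq:stable}. So every tuple counted in $\lambda(a',n)$ has the form $(p_{k_1},\dots,p_{k_s})$ with distinct indices $k_1,\dots,k_s\le N$. The tuple determines $a'$. Since $a'\equiv a$ is a unit modulo $q$,
\begin{equation}\label{eq:cong}
p_{k_1}\cdots p_{k_s}\equiv p_1\cdots p_s\pmod q.
\end{equation}
Thus $\tau^sZ(n)$ is at most the number of index tuples satisfying \eqref{eq:cong}.

There are $s!$ index tuples that permute $1,\dots,s$. Any other omits some index $h\le s$. Once all the primes except $p_h$ are given, \eqref{eq:cong} confines $p_h$ to one class modulo $q$. By \eqref{eq:BT} and \eqref{eq:sigma}, that class has probability at most $2C_0/\varphi(q)$. There are at most $\tau^s$ index tuples in all, so
\[
\E\,\kappa Z(n)\le\kappa s^{-s}+\frac{2C_0\kappa}{\varphi(q)}\le\frac12.
\]
The claim follows from Markov's inequality.
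\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $U_1,U_2,\dots$ be uniform on $[0,1]$, independent of one another and of $(X_p)$. At each level $j$ we \emph{select} at most one element of $B$. If $m_j>1$ and $\kappa Z(n_j)\le1$, we use $U_j$ to select $a$ with probability $\kappa\lambda(a,n_j)$, and we select nothing with the remaining probability. If $m_j=1$ or $\kappa Z(n_j)>1$, we select nothing. An element can be selected only at its own level.

Let $a\in B$ have level $j$. By Lemma \ref{lem:collision},
\begin{align}
\PP(a\text{ is selected})
&=\frac{\kappa}{\tau(a)^s}\sum_{p_1,\dots,p_s\in W(a)}\frac{V_j}{ap_1\cdots p_s}\,\one_{\kappa Z(ap_1\cdots p_s)\le1}\notag\\
&\ge\frac{\kappa V_j}{2a}\Big(\frac{\sigma(a)}{\tau(a)}\Big)^s\gg\varphi(q)f(a).\label{eq:selected}
\end{align}
In the last step we used \eqref{eq:fprob} and $(1+\theta/s)^s\le e^2$.

Let $k(a)$ be the index for which $W(a)$ is the set of primes in $(y_{k(a)},y_j]$. Call a selected element $a$ \emph{leading} if nothing is selected at any level up to $k(a)$. If $a$ is selected, then $n_{k(a)}\mid a$. Anything selected at a level up to $k(a)$ divides $n_{k(a)}$, and so is one of the at most $D$ divisors of $a$ in $A$. Given $(X_p)$ and $U_j$, each of these lower divisors is selected with probability at most $1/(4D)$, by \eqref{eq:small} and \eqref{eq:kappa}. Hence
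\begin{equation}\label{eq:leading}
\PP(a\text{ is selected and leading})\ge\tfrac34\,\PP(a\text{ is selected}).
\end{equation}

It remains to count the leading elements. Let $T$ be the first level at which something is selected, with $T=\infty$ if there is none. A selected $a$ of level $j$ is coprime to $q$, and $n_j/a$ has only prime factors above $y_G$. So $T<\infty$ forces $X_p=0$ for all $p\mid q$, and
\[
\PP(T<\infty)\le\varphi(q)/q.
\]

Now condition on $T=t$. This event is independent of the $X_p$ with $p>y_t$. No leading element has level below $t$, and at most $2G$ have level in $[t,t+2G)$. For $j\ge t+2G$, let $h$ be the largest integer with $2^hG\le j-t-G$. The window $W_{j,h}$ exists and its primes exceed $y_t$. If $a$ is a leading element of level $j$, then $k(a)<t$. So $W_{j,h}$ is shorter than $W(a)$, which equals $W(n_j)$ by \eqref{eq:stable}. Thus $W_{j,h}$ is overfull for $n_j$. By Lemma \ref{lem:tail}, this has conditional probability at most
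\[
\exp(-2^{h+1})\le\exp\big(-(j-t-G)/G\big).
\]
Summing over $j$, the conditional expectation of the number of leading elements is $O(G)$.

Combining this with \eqref{eq:selected} and \eqref{eq:leading}, we get
\[
\varphi(q)f(B)\ll\E\,\#\{\text{leading elements}\}\ll G\,\PP(T<\infty)\le\frac{G\varphi(q)}q.
\]
So $f(B)\ll G/q$, and Lemma \ref{lem:good} finishes the proof.
\end{proof}

\section{Almost primitive sets of large numbers}

\begin{proposition}\label{prop:lower}
There is a constant $C_3$ with the following property. Let $s\ge2$ be an integer, let $M=s^{C_3s}$, and let $x\ge1$. Then there is an $M$-almost primitive set $A\subset\{n>x:n\equiv b\pmod q\}$ with $f(A)\gg s^2/q$. If $M\le\varphi(q)/4$, then $A$ may be taken to be primitive.
\end{proposition}

Here a Poisson model is more convenient. Put
\[
\mu_i=\sum_{p\in\cP_i,\ p\nmid q}\frac1p,\qquad\Omega_i(n)=\Omega(n;\cP_i).
\]
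By \eqref{eq:mertens} we have $\mu_i\ll1$, and $\mu_i=1+O(e^{-i})$ once $y_{i-1}\ge q$. Let $N_1,N_2,\dots$ be independent Poisson variables with means $\mu_i$. From block $i$ draw $N_i$ primes $p\nmid q$ independently, with probabilities proportional to $1/p$. Let $\nu_j$ be the product of the primes drawn from the first $j$ blocks. The exponents of the primes $p\le y_j$, $p\nmid q$, in $\nu_j$ are independent Poisson variables with means $1/p$. Therefore
\begin{equation}\label{eq:poisson}
\PP(\nu_j=n)\le\frac{e^{-\mu_1-\dots-\mu_j}}n\ll\frac q{\varphi(q)}\cdot\frac{e^{-j}}n.
\end{equation}

For $n$ of level $j$ and $0\le u\le j$, let
\[
S(u)=\sum_{j-u<i\le j}\big(\Omega_i(n)-\mu_i\big),\qquad\text{and put}\qquad\rho(u)=s\Big(1+\frac u{s^2}\Big)^{3/5}.
\]
Call $n$ \emph{regular} if it is coprime to $q$ and
\begin{gather}
\Omega_j(n)=1,\qquad\sum_{i\le j}\Omega_i(n)e^i\le Ke^j,\label{eq:R1}\\
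|S(u)|\le K\rho(u)\qquad(0\le u\le j).\label{eq:R2}
\end{gather}

We have $\PP(N_j=1)\to1/e$ as $j\to\infty$. By Markov's inequality, the second condition in \eqref{eq:R1} fails for $\nu_j$ with probability $O(1/K)$. By Kolmogorov's maximal inequality, \eqref{eq:R2} fails somewhere in the range $2^r\le1+u/s^2<2^{r+1}$ with probability $O(K^{-2}2^{-r/5})$. We may thus fix an absolute $K$ such that, for all large $j$,
\begin{equation}\label{eq:quarter}
\PP(\nu_j\text{ is regular of level }j)\ge1/4.
\end{equation}
Condition \eqref{eq:R1} implies $\log n\le Ke^j$. So by \eqref{eq:poisson}, every $n$ of level $j$ satisfying \eqref{eq:R1} has
\begin{equation}\label{eq:flower}
f(n)\gg\frac{\varphi(q)}q\,\PP(\nu_j=n).
\end{equation}

Define the weights, and the weighted prime counts, by
\[
w(u)=\frac{\log(s^2+u)}{\log s^2},\qquad
Y_k(n)=\sum_{1\le i\le k}w(k-i)\big(\Omega_i(n)-\mu_i\big),\qquad
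F_k(n)=Y_k(n)+\frac ks.
\]

\begin{lemma}\label{lem:fluct}
Let $n$ be regular of level $j$, let $0\le k\le j$, and put $t=j-k$. Then
\[
|Y_j(n)-Y_k(n)|\ll s\Big(1+\frac t{s^2}\Big)^{3/4}\qquad\text{and}\qquad F_k(n)\le F_j(n)+C_1s-\frac t{2s}.
\]
\end{lemma}

\begin{proof}
We may take $t\ge1$. Let $g(u)=w(u)$ for $0\le u<t$, and $g(u)=w(u)-w(u-t)$ for $u\ge t$. Then $0\le g\le w(t)$. The function $g$ increases on $[0,t-1]$, and by concavity it decreases to $0$ on $[t,\infty)$. Put $S(u)=S(j)$ for $u>j$, so that \eqref{eq:R2} holds for all $u\ge0$. Partial summation gives
\[
Y_j(n)-Y_k(n)=\sum_{u\ge0}g(u)\big(S(u+1)-S(u)\big)=\sum_{u\ge1}\big(g(u-1)-g(u)\big)S(u).
\]

Let $U=t+s^2$. The total variation of $g$ is at most $3w(t)$, so the terms with $u\le2U$ contribute $O(w(t)\rho(t))$. For $u\ge2U$ we have $g(u)\le t\,w'(u-t)\le2t/u$. So for $r\ge1$ the terms with $2^rU<u\le2^{r+1}U$ contribute at most
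\[
g(2^rU)\,K\rho(2^{r+1}U)\ll2^{-2r/5}\rho(t).
\]
Since $w(t)\ll(1+t/s^2)^{3/20}$, this proves the first claim. With $v=t/s^2$, it gives
\[
F_k(n)-F_j(n)\le s\big(C(1+v)^{3/4}-v\big)\le s(C_1-v/2),
\]
which is the second.
\end{proof}

Let $J$ be a multiple of $4$ that is large in terms of $q$, $s$ and $x$. If $n$ is regular of level $j\in(J,2J]$, then Lemma \ref{lem:fluct} with $k=0$ gives $|Y_j(n)|\le J/s$. Hence $F_j(n)\in[0,3J/s]$. This range is covered by at most $4J/s^2$ intervals $[h,h+s)$. So by \eqref{eq:quarter} we can choose $h$ such that the sets
\[
E_j=\{n\text{ regular of level }j:\ h\le F_j(n)<h+s\}
\]
satisfy
\begin{equation}\label{eq:mass}
\sum_{J<j\le2J}\PP(\nu_j\in E_j)\ge\frac{s^2}{16}.
\end{equation}
Let $E$ be the union of the $E_j$ for $J<j\le2J$. Its elements exceed $y_J$, and we may assume $y_J\ge x$.

Take $n\in E_j$, and regard its prime factors, with multiplicity, as labelled objects. Let $J<k\le j$, and let $R$ be a set of these factors lying in the first $k$ blocks, with $r_i$ of them in block $i$. Put $C_2=C_1+1$. We call $(k,R)$ \emph{admissible} if
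\begin{equation}\label{eq:adm}
\sum_{i\le k}r_i\,w(k-i)+\frac{j-k}{2s}\le C_2s.
\end{equation}
The primes \emph{deleted} by $(k,R)$ are those in $R$, together with all the prime factors of $n$ above $y_k$.

\begin{lemma}\label{lem:count}
Every divisor of $n$ in $E$ arises from $n$ by removing the primes deleted by an admissible pair. For a suitable $C_3$, there are at most $M=s^{C_3s}$ admissible pairs.
\end{lemma}

\begin{proof}
Let $n'\in E_k$ divide $n$, so that $k\le j$. By Lemma \ref{lem:fluct},
\[
\sum_{i\le k}\Omega_i(n/n')\,w(k-i)=F_k(n)-F_k(n')\le(h+s)+C_1s-\frac{j-k}{2s}-h.
\]
This is \eqref{eq:adm}, and proves the first claim.

For an admissible pair we have $j-k\le2C_2s^2$, which leaves $O(s^2)$ values of $k$. Fix one. Since $s^{-6w(u)}=(s^2+u)^{-3}$, Rankin's trick bounds the number of sets $R$ by
\[
s^{6C_2s}\prod_{i\le k}\Big(1+\frac1{(s^2+k-i)^3}\Big)^{\Omega_i(n)}.
\]
By \eqref{eq:R2},
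\[
\Omega_i(n)=\mu_i+S(j-i+1)-S(j-i)\ll s^2+j-i\ll s^2+k-i.
\]
So the product is $O(1)$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $A_0=\{n\in E:n\equiv b\pmod q\}$. It is $M$-almost primitive by Lemma \ref{lem:count}. Let $A_1$ be the set of elements of $A_0$ with no proper divisor in $A_0$. It is primitive.

The counts $N_1,\dots,N_j$ determine whether $\nu_j\in E_j$, and also which pairs are admissible. Condition on values of these counts for which $\nu_j\in E_j$. The primes drawn are then independent. By \eqref{eq:SW}, each prime from a block $i>J/2$ lies in a given reduced class with probability $(1+o(1))/\varphi(q)$ as $J\to\infty$. Using the prime in block $j$, we see that $\nu_j\in A_0$ with conditional probability at least $3/(4\varphi(q))$. Now \eqref{eq:flower} and \eqref{eq:mass} give $f(A_0)\gg s^2/q$.

Next suppose that $M\le\varphi(q)/4$, and keep the same conditioning. If $\nu_j\in A_0\setminus A_1$, then some admissible pair deletes a non-empty set of primes whose product is $1$ modulo $q$. Fix an admissible pair that deletes at least one prime. Whenever $r_i>0$, condition \eqref{eq:adm} bounds $k-i$ in terms of $s$. So all the deleted primes lie in blocks $i>3J/4$. On the other hand, by \eqref{eq:R2},
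\[
\sum_{J/2<i\le3J/4}N_i=J/4+O_s(J^{3/5})>0.
\]
We can therefore single out one deleted prime and one undeleted prime, both in blocks above $J/2$. Given all the other primes, the requirements that the deleted product be $1$ and that $\nu_j$ be $b$ modulo $q$ fix the classes of these two. This has probability at most $2/\varphi(q)^2$.

Summing over the admissible pairs, $\nu_j\in A_1$ with conditional probability at least
\[
\frac3{4\varphi(q)}-\frac{2M}{\varphi(q)^2}\ge\frac1{4\varphi(q)}.
\]
As before, $f(A_1)\gg s^2/q$.
\end{proof}

\section{Deduction of Theorems \ref{thm:D}, \ref{thm:test}, \ref{thm:main} and Corollary \ref{cor:Hilbert}}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:D}}
The upper bound is Proposition \ref{prop:upper}. For the lower bound put $Q=\max(D,\varphi(q)/4)$. Since $\varphi(q)\gg q^{1/2}$, we have $Q\gg(qD)^{1/3}$.

If $Q\ge4^{C_3}$, let $s\ge2$ be the largest integer with $s^{C_3s}\le Q$. Then $s\gg\cL(qD)$. Either $s^{C_3s}\le D$ or $s^{C_3s}\le\varphi(q)/4$, and in both cases Proposition \ref{prop:lower} supplies the required set.

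If $Q<4^{C_3}$, then $qD\ll1$. Proposition \ref{prop:lower} with $s=2$ gives a set $A$ with $f(A)\gg1/q$ that is a union of $O(1)$ primitive sets, namely the level sets of $d_A$. One of them has Erd\H os sum $\gg1/q$.

This proves Theorem \ref{thm:main}. Theorem \ref{thm:D} is the case $q=x=1$.\qed

\subsection{Proof of Theorem \ref{thm:test}}
Suppose that $\sum s/\Phi(s^s)$ converges, and put $D_k=(2^k)^{2^k}$. Given $A$, let $A^{(0)}=\{a\in A:d_A(a)=1\}$, and for $k\ge1$ let $A^{(k)}=\{a\in A:D_{k-1}<d_A(a)\le D_k\}$. Then $A^{(k)}$ is $D_k$-almost primitive, so $f(A^{(k)})\ll4^k$ by Theorem \ref{thm:D}. Since $\Phi$ is non-decreasing,
\[
\sum_{a\in A}\frac{f(a)}{\Phi(d_A(a))}\ll\frac1{\Phi(1)}+\sum_{k\ge1}\frac{4^k}{\Phi(D_{k-1})}\ll\sum_{s\ge1}\frac s{\Phi(s^s)}.
\]

For the converse we use the Poisson model with $q=1$. Let $A$ consist of the integers $n$, of any level $j$, that satisfy \eqref{eq:R1} and
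\[
\Big|\sum_{i\le k}\big(\Omega_i(n)-\mu_i\big)\Big|\le K\sqrt j\qquad(1\le k\le j).
\]
If $K$ is large enough, the inequalities of Markov and Kolmogorov show that $\nu_j$ is an element of $A$ of level $j$ with probability at least $1/4$, for all large $j$. By \eqref{eq:flower}, each large level contributes $\gg1$ to $f(A)$.

Let $n\in A$ have level $j\ge2$, so that $\Omega(n)\ll j$. A divisor of $n$ in $A$ of level $k$ is obtained from the $y_k$-smooth part of $n$ by removing at most $2K\sqrt j$ prime factors. Hence, for some $C\ge1$,
\[
d_A(n)\le j\,(\Omega(n)+1)^{2K\sqrt j}\le j^{C\sqrt j}\le s^s,\qquad\text{where }s=\lceil2C\sqrt j\,\rceil.
\]
Each large $s$ arises from $\gg s$ levels $j$. So if $\sum s/\Phi(s^s)$ diverges, then so does $\sum_{a\in A}f(a)/\Phi(d_A(a))$.\qed

\subsection{Proof of Corollary \ref{cor:Hilbert}}
By Theorem \ref{thm:main} with $D=1$, it suffices to show that $f(I_q)\ll(\log q)/q$. Let $C$ be a large constant. By Lemma \ref{lem:low}, the levels up to $C\log q$ contribute $O((\log q)/q)$.

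Let $j>C\log q$, and let $\mathcal I$ be the set of $i\in(j/2,j)$ for which $m_i$ is prime. These indices belong to $\mathcal I$ independently, each with probability at least $1/3$. So $|\mathcal I|\ge j/10$ outside an event of probability $O(e^{-cj})$, for an absolute $c>0$. Given $\mathcal I$, the estimate \eqref{eq:SW} shows that the classes $(m_i\bmod q)_{i\in\mathcal I}$ are within $O(jqe^{-j})$, in total variation, of independent uniform units.

For $k$ independent uniform units, the $2^k-1$ non-empty subproducts are uniform and pairwise independent. By Chebyshev's inequality, the probability that none equals $1$ is at most $\varphi(q)/(2^k-1)$. If $n_j$ is irreducible of level $j$, then no non-empty subproduct of $(m_i)_{i\in\mathcal I}$ is $1$ modulo $q$. After decreasing $c$, we conclude that
\[
\PP(n_j\in I_q,\ m_j>1)\ll qe^{-cj}.
\]
By \eqref{eq:fprob}, the levels above $C\log q$ contribute $O(1/q)$ once $C\ge2/c$.\qed

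\section{Closing remarks}

Our results give orders of magnitude only. In this they fall short of \cite{Lichtman} and \cite{Alexeev}, which give the exact constants when $q=D=1$. We do not know whether the ratio of the two sides in Theorem \ref{thm:D} tends to a limit as $D\to\infty$. A heuristic suggests the limit $1$. Omitting $s$ primes from a window of length $s^2$ can be done in $s^{s+o(s)}$ ways, and a Brownian motion started far below a barrier spends expected time $s^2$ within distance $s$ of the barrier before reaching it.

The proof of Corollary \ref{cor:Hilbert} says nothing about small moduli. It would be interesting to find the least $q$ for which the irreducibles of $H_q$ are not extremal, and in particular to decide the case of Hilbert's example $q=4$. The same question can be asked for the principal ideals of a number field, with the class number in place of $\varphi(q)$.

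\end{document}
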